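\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tM}{\widetilde M}
\newcommand{\cc}{\mathrm{c}}
\DeclareMathOperator{\gr}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\CProj}{CProj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[The Yano--Obata conjecture on coverings]{The Yano--Obata conjecture on coverings of closed K\"ahler manifolds of arbitrary signature. Sharp bound for the number of c-projective transformations}
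\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed K\"ahler manifold of arbitrary signature and complex dimension at least two whose holomorphic sectional curvature is not constant. We prove that on every covering of $M$ all c-projective vector fields, complete or not, are affine, and that the affine transformations have index at most two in the group of c-projective transformations. In particular, a real analytic closed K\"ahler manifold has a non-affine c-projective vector field on some open subset if and only if its holomorphic sectional curvature is constant. Index two occurs on closed manifolds of every indefinite complex signature except $(1,1)$, where the index is one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definitions and description of results}

Throughout, $(M,g,J)$ is a smooth connected K\"ahler manifold of complex dimension $n\ge2$, with Levi-Civita connection $\nabla$ and K\"ahler form $\omega$. The metric may be indefinite; its \emph{complex signature} is $(p,q)$ if its signature is $(2p,2q)$. A regular curve $\gamma$ is \emph{$J$-planar} if $\nabla_{\dot\gamma}\dot\gamma$ lies in the span of $\dot\gamma$ and $J\dot\gamma$. K\"ahler metrics on $(M,J)$ with the same $J$-planar curves are \emph{c-projectively equivalent}. The biholomorphisms preserving the set of $J$-planar curves form the group $\CProj(M)$ of \emph{c-projective transformations}, and those preserving $\nabla$ form its subgroup $\Aff(M)$ of \emph{affine transformations}. A vector field is c-projective, or affine, if its local flow is.

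The Yano--Obata conjecture says that the only closed K\"ahler manifolds with a non-affine c-projective vector field are the spaces $(\C P^n,c\,g_{FS})$, where $g_{FS}$ is the Fubini--Study metric and $c\ne0$. It was proved for definite metrics by Matveev and Rosemann \cite{MR}, building on \cite{FKMR}, and in arbitrary signature by Bolsinov, Matveev and Rosemann \cite[Theorem 1.1]{BMR}. This theorem requires the vector field to be defined on the closed manifold itself, and it sees only the identity component of $\CProj(M)$. Our main result removes both restrictions.

\begin{thm}\label{thm:main}
Let $(M,g,J)$ be a closed connected K\"ahler manifold of arbitrary signature and complex dimension $n\geq 2$ whose holomorphic sectional curvature is not constant. Let $M'$ be any connected covering of $M$. Then
\begin{enumerate}
\item every c-projective vector field on $M'$, complete or not, is affine;
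\item $\Aff(M')$ has index at most two in $\CProj(M')$.
\end{enumerate}
\end{thm}

The curvature assumption is necessary for (1). If the holomorphic sectional curvature is constant, the universal cover has a c-projective developing map to $\C P^n$, and $\mathfrak{sl}(n+1,\C)$ pulls back to an algebra of c-projective vector fields which are not all affine. Thus flat tori and ball quotients now join $\C P^n$ as exceptions. For analytic metrics we obtain a version of the conjecture for germs of vector fields.

\begin{cor}\label{cor:analytic}
A real analytic closed connected K\"ahler manifold of arbitrary signature admits a non-affine c-projective vector field on some open subset if and only if its holomorphic sectional curvature is constant.
\end{cor}

Analyticity cannot be omitted, as one sees by perturbing $g_{FS}$ inside a small ball. For $M'=M$ we obtain the conjecture for the full group, with the best possible bound.

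\begin{cor}\label{cor:closed}
If a closed connected K\"ahler manifold $M$ of arbitrary signature is not isometric to $(\C P^n,c\,g_{FS})$ for any $c\neq0$, then $\Aff(M)$ has index at most two in $\CProj(M)$.
\end{cor}

\begin{thm}[Sharpness]\label{thm:sharp}
Let $p,q\ge1$. A closed connected K\"ahler manifold of complex signature $(p,q)$ with $[\CProj(M):\Aff(M)]=2$ exists if and only if $(p,q)\ne(1,1)$.
\end{thm}

For definite metrics, the statements about groups are known. Zeghib \cite{Z} proved that the corresponding index is finite in real projective geometry and stated the K\"ahler analogue. Matveev and Neusser \cite{MN} obtained the bound two for all complete positive definite K\"ahler manifolds other than $\C P^n$. Complete vector fields on such manifolds were treated in \cite[Theorem 7.6]{CEMN}. Since it allows incomplete vector fields, Theorem~\ref{thm:main}(1) appears to be new even in definite signature, as does Corollary~\ref{cor:analytic}.

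\subsection{Main idea}

Metrics c-projectively equivalent to $g$ correspond to solutions $A$ of a linear equation, see \eqref{eq:main}. On a covering, the deck group acts on the solutions, and their eigenvalues need not be bounded. So the compactness arguments of \cite{FKMR,BMR} are not available. We replace them by the fact that
$$
\int_M(\omega+\bar\partial\beta)^n=\int_M\omega^n\neq0\qquad\text{for every $(1,0)$-form }\beta .
$$
From multivalued solutions we construct a single-valued $\beta$ for which $\omega+\bar\partial\beta$ is degenerate everywhere. This is a K\"ahler counterpart of the argument of Goldman and Hirsch \cite{GH} for closed affine manifolds with parallel volume. It reduces the problem to a pencil of solutions on a closed manifold.

As in \cite{Z,MN}, c-projective transformations act on the eigenvalues of the pencil by M\"obius maps. We show that the values of the non-constant eigenvalues fill a single interval, which rules out rotations. For definite metrics this is contained in the classification of Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{ACGT}, and we borrow from there the use of the lattice condition at the vertices of a moment polygon. To rule out hyperbolic maps we use that the scalar curvature is a polynomial function of the solution, an observation of \v{C}ap and Gover \cite{CG}; see also \cite{FG}. Boundedness forces this polynomial to be a monomial.

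\subsection{Structure of the paper}

Section~\ref{sec:local} contains the local preparations. In \S\ref{sec:class} we exploit the K\"ahler class, and in \S\ref{sec:interval} we study the eigenvalues of a solution on a closed manifold. Theorem~\ref{thm:main} and its corollaries are proved in \S\ref{sec:proof}, and Theorem~\ref{thm:sharp} in \S\ref{sec:sharp}.

\section{The main equation and the eigenvalues of its solutions}\label{sec:local}

In this section $M$ need not be closed.

\subsection{Known facts}\label{ssec:known}

Determinants, traces and adjugates are those of complex-linear endomorphisms of $(TM,J)$, and we write $t-A$ for $t\,\Id-A$. Let $\A$ be the space of hermitian endomorphism fields satisfying
\begin{equation}\label{eq:main}
(\nabla_XA)Y=g(X,Y)\Lambda+g(\Lambda,Y)X+g(JX,Y)J\Lambda+g(J\Lambda,Y)JX
\end{equation}
for some vector field $\Lambda=\Lambda_A$; necessarily $\Lambda=\frac12\gr\tr A$. We call its elements \emph{solutions}. Its dimension is finite and is called the \emph{degree of mobility}. A \emph{Killing potential} is a function $f$ with $J$-invariant Hessian; equivalently, $J\gr f$ is a holomorphic Killing field. We use the following published results.

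\smallskip
\noindent\textbf{(F1)} \cite[\S\S1.3, 5.3]{BMR}. The formula $g_L=|\det L|^{-1}g(L^{-1}\cdot,\cdot)$ gives a bijection from the nowhere degenerate $L\in\A$ to the K\"ahler metrics c-projectively equivalent to $g$. For $\sigma_g=g^{-1}\otimes\mathrm{vol}_g^{1/(n+1)}$ one has $\sigma_{g_L}=L\sigma_g$, and $\A\sigma_g$ is the solution space of a c-projectively invariant linear equation.

\smallskip
\noindent\textbf{(F2)} \cite[Lemmas 2.1, 2.2(1)]{BMR}. For $A\in\A$ the coefficients of $\chi(t)=\det(t-A)$ are Killing potentials. A smooth function which is a multiple root of $\chi$ on an open set is locally constant.

\smallskip
\noindent\textbf{(F3)} \cite[Theorem 3]{FKMR}. If $\dim\A\geq3$, then every $A\in\A$ satisfies the \emph{extended system}
\begin{equation}\label{eq:ext}
\nabla\Lambda=\mu\,\Id+BA,\qquad d\mu=2B\,g(\Lambda,\cdot)
\end{equation}
with a function $\mu$ and a constant $B$.

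\smallskip
\noindent\textbf{(F4)} \cite[Theorems 4, 7]{FKMR}. If $M$ is closed and a non-parallel $A\in\A$ satisfies \eqref{eq:ext}, then $M$ is isometric to $(\C P^n,c\,g_{FS})$ for some $c\neq0$.

\smallskip
In (F3), one constant $B$ serves for all solutions. Indeed, let $\Id,A,A'$ be independent and let $B,B',B''$ belong to $A,A',A+A'$. Then the solution $(B-B'')A+(B'-B'')A'$ is scalar at each point. Putting $X=\Lambda$ in \eqref{eq:main} shows that such a solution is a constant multiple of $\Id$, so $B=B'=B''$.

By (F1), c-projective transformations $\phi$ and vector fields $v$ define linear maps of $\A$ through $\phi^*(L\sigma_g)=(T_\phi L)\sigma_g$ and $\mathcal L_v(L\sigma_g)=(T_vL)\sigma_g$. The maps $T_v$ form a Lie algebra, and
\begin{equation}\label{eq:T}
\phi^*g_L=g_{T_\phi L},\qquad \phi^*L=(T_\phi L)(T_\phi\Id)^{-1},\qquad \mathcal L_vL=T_vL-L\,T_v\Id .
\end{equation}
If $T_\phi\Id$, respectively $T_v\Id$, is parallel, then $\phi$, respectively $v$, is affine.

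We also use two standard facts, valid in any signature. Isometries and Killing fields are determined by their $1$-jets at one point. A Killing field $K$ is linear in normal coordinates centred at a zero, so the components of its zero set are totally geodesic submanifolds with tangent spaces $\ker\nabla K$.

\subsection{Simple eigenvalues}

Fix $A\in\A$. Eigenvalues are counted as roots $\lambda_1,\dots,\lambda_n$ of $\chi$. When they are not real, eigenspaces and spectral projectors are taken in $TM\otimes\C$, with $g$ extended bilinearly. If $u$ is holomorphic near the spectrum, then $\sum u(\lambda_j)$ is half the trace of $u(A)$ on $TM\otimes\C$. So \eqref{eq:main} gives
\begin{equation}\label{eq:grad}
\gr\sum_ju(\lambda_j)=2u'(A)\Lambda,\qquad\text{and hence}\qquad \gr\chi(t)=-2\adj(t-A)\Lambda .
\end{equation}
In particular, the sum of an isolated group of eigenvalues with spectral projector $\Pi$ has gradient $2\Pi\Lambda$.

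Write $\chi=\chi_{\cc}P$, where $\chi_{\cc}\in\R[t]$ is the monic greatest common divisor of the characteristic polynomials at all points of $M$. Let $\ell=\deg P$; if $A$ is not parallel, then $\ell\geq1$. The coefficients of $P$ are Killing potentials, and no number is a root of $P$ at all points. Therefore
\begin{equation}\label{eq:open}
\text{for no $c\in\C$ does the function $P(c)$ vanish on a non-empty open set.}
\end{equation}
By (F2) and \eqref{eq:open}, on a dense open set each root of $P$ is a simple root of $\chi$ with non-zero differential. We call the points of this set \emph{regular}.

For a simple eigenvalue $\rho$, real or not, we put
$$
\xi=\gr\rho,\qquad F=\chi'(\rho)\,g(\xi,\xi),
$$
where the prime denotes $\partial/\partial t$. The vector $\xi$ lies in the eigenspace $E_\rho$, which is a non-degenerate $J$-invariant plane. If $\rho$ is real, this plane is definite, so $F\ne0$ wherever $\xi\ne0$.

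\begin{lem}\label{lem:simple}
At the points where $F\neq0$ we have $dF\wedge d\rho=0$, $\dv(\xi/F)=0$ and
\begin{equation}\label{eq:perp}
(\rho-A)\nabla_Y\xi=\tfrac12g(\xi,\xi)Y\qquad\text{for }Y\perp E_\rho .
\end{equation}
\end{lem}

\begin{proof}
Here $\xi$ and $J\xi$ span $E_\rho$, and $\Lambda=\frac12\xi+\Lambda'$ with $\Lambda'\perp E_\rho$. Differentiating $(A-\rho)\xi=0$ gives
$$
(\rho-A)\nabla_Y\xi=g(Y,\xi)(\Lambda-\xi)+\tfrac12g(\xi,\xi)Y+g(JY,\xi)J\Lambda .
$$
This implies \eqref{eq:perp}. For $Y=\xi$ it shows that $\gr\log g(\xi,\xi)\equiv2(\rho-A)^{-1}\Lambda'$ modulo $E_\rho$, the inverse being taken on $E_\rho^\perp$. Write $\chi(t)=(t-\rho)Q(t)$, so that $\chi'(\rho)=Q(\rho)$. By \eqref{eq:grad}, $\gr\log Q(t)=-2(t-A)^{-1}\Lambda'$ for fixed $t$ near $\rho$. Hence $\gr F\in E_\rho$.

The form $dQ(t)$ vanishes on $E_\rho$. So at a point $x$, and for $t=\rho(x)$, the Hessian of $\chi(t)$ restricts on $E_\rho$ to $-Q(t)\nabla^2\rho$. By (F2), $\nabla^2\rho$ is therefore $J$-invariant on $E_\rho$. It follows that $\nabla^2\rho(\xi,J\xi)=0$, whence $dF(J\xi)=0$ and $dF\wedge d\rho=0$. Adding the traces of $\nabla^2\rho$ over $E_\rho$ and $E_\rho^\perp$, we find
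$$
\dv\xi=\xi\bigl(\log g(\xi,\xi)\bigr)+g(\xi,\xi)\,Q'(\rho)/Q(\rho)=\xi(\log F).\qedhere
$$
\end{proof}

\begin{lem}\label{lem:null}
If $F=0$ for all roots of $P$ at all regular points, then $\nabla\Lambda=0$.
\end{lem}

\begin{proof}
The two null lines of the complex plane $E_\rho$ are the eigenlines of $J$. So near a regular point each root of $P$ is holomorphic or antiholomorphic, and $\tr A$ is pluriharmonic. Its Hessian is then both $J$-invariant and $J$-anti-invariant.
\end{proof}

\begin{rem}
This case occurs. For the flat metric $2\operatorname{Re}(dz\,d\bar w)$ on $\C^2$, the matrix $\left(\begin{smallmatrix}z&0\\ w+\bar w&\bar z\end{smallmatrix}\right)$ is a solution with eigenvalues $z,\bar z$. Its canonical Killing fields span a null plane, so it is an exception to \cite[Lemma 2.2(5)]{BMR}. For this reason we do not use local normal forms for non-real non-constant eigenvalues.
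\end{rem}

\subsection{The scalar curvature as a polynomial}

Let $h$ be the scalar curvature of $g$. For $L\in\A$ define the functions
\begin{align*}
S(L)&=\det L\,\bigl(\tr_{\R}(L\Ric)+2(n+1)\dv\Lambda_L\bigr)-4n(n+1)\,g\bigl(\adj(L)\Lambda_L,\Lambda_L\bigr),\\
S^*(L)&=\det L\cdot g(L\gr h,\gr h).
\end{align*}
Both are homogeneous polynomials of degree $n+1$ in $L$, and $S(\Id)=h$.

\begin{lem}\label{lem:S}
For c-projective transformations $\phi$ and c-projective vector fields $v$,
\begin{equation}\label{eq:equiv}
S(L)\circ\phi=S(T_\phi L),\qquad v\bigl(S(L)\bigr)=\tfrac{d}{d\varepsilon}\big|_{\varepsilon=0}S(L+\varepsilon T_vL).
\end{equation}
The same holds for $S^*$ provided that $h\circ\phi=\pm h$, respectively $v(h)=0$. At a point where $t$ is an eigenvalue of $A$,
\begin{equation}\label{eq:SF}
S(t-A)=2n(n+1)\,d\chi(t)(\Lambda).
\end{equation}
In particular, $S(\rho-A)=-n(n+1)F$ for a simple eigenvalue $\rho$.
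\end{lem}

\begin{proof}
Where $L$ is invertible, put $w=L^{-1}\Lambda_L$. The Ricci tensor of $g_L$ is
$$
\Ric+2(n+1)\bigl(\nabla w^\flat+w^\flat\otimes w^\flat-(Jw)^\flat\otimes(Jw)^\flat\bigr),
$$
see the proof of \cite[Lemma 2.1]{BMR}. On contracting with $g_L^{-1}=|\det L|\,Lg^{-1}$, the last two terms cancel. By \eqref{eq:main}, $\tr_{\R}(L\nabla w)=\dv\Lambda_L-2n\,g(w,\Lambda_L)$. Hence $S(L)$ is the scalar curvature of $g_L$ times the sign of $\det L$. Likewise $S^*(L)$ is $g_L^{-1}(dh,dh)$ times this sign.

Since $\phi^*g$ and $g$ have the same signature, $\det T_\phi\Id>0$. The identities for $\phi$ now follow from \eqref{eq:T}, first for those $L$ which are invertible at the given point and then for all $L$ by continuity. The identities for $v$ follow by differentiating along the local flow. Finally, \eqref{eq:SF} is a consequence of \eqref{eq:grad}.
\end{proof}

\begin{lem}\label{lem:const}
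Let $A$ be non-parallel. Suppose that $S(t-A)=h\,u(t)$ and $S^*(t-A)=h^*u(t)$, where $u\in\R[t]$ is monic of degree $n+1$ and $h^*$ is a function. Then $h$ is constant.
\end{lem}

\begin{proof}
Comparing leading coefficients, we get $h^*=g(\gr h,\gr h)$. Consider a regular point at which $h\ne0$ and $u(\rho)\neq0$ for a root $\rho$ of $P$. Such points are dense in $\{h\ne0\}$. There $-n(n+1)F=h\,u(\rho)\neq0$, so by Lemma~\ref{lem:simple} the vector $\gr h$ is a multiple of the non-null vector $\xi$. On the other hand $S^*(\rho-A)=0$, so $h^*=0$. Thus $dh=0$ wherever $h\neq0$, and $h^2$ is constant.
\end{proof}

\section{An obstruction coming from the K\"ahler class}\label{sec:class}

In this section $M$ is closed and $\tM$ is its universal cover. We regard $TM$ as a complex vector bundle with hermitian form $\langle Y,X\rangle=g(Y,X)+i\,g(Y,JX)$, which is linear in $Y$. Put $X^*=\langle\cdot,X\rangle$. Equation \eqref{eq:main} becomes $\nabla_XA=\Lambda X^*+X\Lambda^*$. We denote by $\nabla''_X$ the part of $\nabla_X$ which is antilinear in $X$.

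\subsection{The obstruction}

\begin{lem}\label{lem:key}
There is no smooth complex-linear form $\beta\colon TM\to\C$ such that at each point of a dense set some vector $Y\neq0$ satisfies
\begin{equation}\label{eq:key}
(\nabla''_X\beta)(Y)=\langle Y,X\rangle\qquad\text{for all }X .
\end{equation}
\end{lem}

\begin{proof}
In holomorphic coordinates write $\langle Y,X\rangle=g_{j\bar k}Y^j\bar X^k$ and $\beta=\beta_jdz^j$. The form $\Omega=g_{j\bar k}dz^j\wedge d\bar z^k$ is a constant multiple of $\omega$. By \eqref{eq:key} and continuity, $\det(g_{j\bar k}-\partial_{\bar k}\beta_j)=0$ everywhere, that is, $(\Omega+\bar\partial\beta)^n=0$. But this form differs from $\Omega^n$ by $\bar\partial$ of an $(n,n-1)$-form, which is exact, and $\int_M\Omega^n\ne0$.
\end{proof}

\begin{lem}\label{lem:twisted}
Let $f$ be a non-constant Killing potential on $\tM$ which every deck transformation multiplies by a constant. Then $f$ has a non-zero critical value.
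\end{lem}

\begin{proof}
The components $\eta^j$ of $\eta=\gr f$ are holomorphic, and $2\partial_{\bar k}f=g_{j\bar k}\eta^j$. Suppose that $f$ vanishes on the zero set $Z$ of $\eta$. Locally write $g_{j\bar k}=\partial_j\partial_{\bar k}\varphi$. Then $2f-\eta^j\partial_j\varphi$ is holomorphic and vanishes on $Z$. The $\eta^j$ generate the ideal of $Z$, because $Z$ is locally a complex submanifold with tangent space $\ker\nabla\eta$. So the equation $\beta(\eta)=2f$ has a smooth complex-linear solution near every point.

This equation is affine in $\beta$ and invariant under deck transformations. A partition of unity therefore gives a solution which is defined on $M$. Applying $\nabla''$, we obtain \eqref{eq:key} with $Y=\eta$, a contradiction.
\end{proof}

The rest of this section is devoted to the following version of (F4) for multivalued solutions.

\begin{prop}\label{prop:ext}
Suppose that all solutions on $\tM$ satisfy \eqref{eq:ext} with the same constant $B$, and that one of them is not parallel. Then $g$ has constant holomorphic sectional curvature.
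\end{prop}

We need a standard algebraic fact.

\begin{lem}\label{lem:comm}
Let $W$ be an algebraic K\"ahler curvature tensor on a hermitian vector space. Complex-linear endomorphisms $U,U'$ which commute with all $W(X,Y)$ preserve the span of the vectors $W(X,Y)Z$, and commute with each other on it.
\end{lem}

\begin{proof}
Let $W'(X,Y)Z$ be the part of $W(X,Y)Z$ which is complex-linear in $X$. These vectors have the same span, and they are symmetric in $X,Z$ by the Bianchi identity. Hence $U$ and $U'$ can be pulled out of either of these two arguments. So $W'(UX,Y)U'Z$ equals both $UU'W'(X,Y)Z$ and $U'UW'(X,Y)Z$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ext} for $B\neq0$}

Replacing $g$ by $-Bg$, we may assume $B=-1$. On the bundle $\mathcal T=TM\oplus\C$ consider the hermitian form $\langle Y,Y'\rangle+f\bar f'$ and the connection
$$
D_X(Y,f)=\bigl(\nabla_XY+fX,\;Xf-\langle Y,X\rangle\bigr),
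$$
which preserves it. Equations \eqref{eq:main} and \eqref{eq:ext} say exactly that the hermitian endomorphism $\left(\begin{smallmatrix}A&-\Lambda\\-\Lambda^*&\mu\end{smallmatrix}\right)$ is $D$-parallel; this reformulation is well known, cf.\ \cite{FKMR,CEMN}. Let $\mathcal E$ be the algebra of parallel complex-linear endomorphisms of $\mathcal T$ over $\tM$. It is finite-dimensional, closed under taking adjoints and different from $\C\,\Id$. The deck group acts on it by automorphisms.

We claim that the radical $\mathcal N$ of $\mathcal E$ vanishes. Otherwise let $\mathcal N^k$ be its last non-zero power. Then $\mathcal N^k\mathcal T$ is a non-zero parallel subbundle which descends to $M$. It is totally null, since $\mathcal N$ is closed under adjoints. So it meets $0\oplus\C$ trivially and is the graph of a linear form $\beta$ on a non-zero subbundle $\mathcal D\subset TM$. Extend $\beta$ to $TM$. As the graph is parallel,
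$$
(\nabla_X\beta)(Y)=\langle Y,X\rangle+\beta(Y)\beta(X)\qquad\text{for }Y\in\mathcal D .
$$
The part antilinear in $X$ is \eqref{eq:key}, which is impossible.

Thus $\mathcal E$ is a product of $r\ge1$ matrix algebras. If $r\geq2$, its centre $\C^r$ contains a non-scalar hermitian element. The deck group acts on the centre through a finite group, so this element descends to a closed covering of $M$. Its component $\Lambda$ is not identically zero, for otherwise \eqref{eq:ext} would make the element scalar. Now (F4) applies.

If $r=1$, then $\mathcal E$ is a matrix algebra of size at least two, and it cannot act commutatively on a non-zero module. Let $R$ be the curvature tensor of $g$ and put
$$
W(X,Y)=R(X,Y)-XY^*+YX^*-\bigl(\langle X,Y\rangle-\langle Y,X\rangle\bigr)\Id .
$$
This is the difference between $R$ and the tensor of constant holomorphic sectional curvature $4$. Extend $W$ by zero to a K\"ahler curvature tensor on $\mathcal T$. The curvature of $D$ is $W(X,Y)+(\langle X,Y\rangle-\langle Y,X\rangle)\Id_{\mathcal T}$, so $\mathcal E$ commutes with all $W(X,Y)$. By Lemma~\ref{lem:comm}, $W=0$. \qed

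\subsection{Proof of Proposition~\ref{prop:ext} for $B=0$}

Now $\nabla\Lambda=\mu\,\Id$ with constant $\mu$ for every solution on $\tM$. Suppose that $g$ is not flat. Let $\mathcal P\subset T\tM$ be the subbundle spanned by the parallel vector fields, and let $\mathcal I=\mathcal P^\perp\neq0$.

\emph{Step 1: there is no vector field $\eta$ on $\tM$ with $\nabla\eta=\Id$.} Such a field would be unique modulo $\mathcal P$. So the restriction of $\eta^*$ to $\mathcal I$ would descend to $M$, and any extension $\beta$ of it would satisfy \eqref{eq:key} for $Y\in\mathcal I$.

\emph{Step 2: the action of the solutions on $\mathcal I$.} By Step 1, all $\Lambda_A$ are parallel. For a parallel field $Y$ choose a function $f$ with $df=\langle Y,\cdot\rangle$. Then $\nabla(AY-f\Lambda_A)=\langle Y,\Lambda_A\rangle\Id$, so $\langle Y,\Lambda_A\rangle=0$ by Step 1, and $AY\in\mathcal P$. Hence $\Lambda_A\in\mathcal I$ and $A$ preserves $\mathcal I$.

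Let $\A_{\C}$ be the complex span of the solutions on $\tM$, and extend $A\mapsto\Lambda_A$ linearly to it. For $A\in\A_{\C}$ put $w_A=\tr(A|_{\mathcal I})$. Then
\begin{equation}\label{eq:w}
(\nabla_XA)Y=\langle Y,X\rangle\Lambda_A\quad\text{for }Y\in\mathcal I,\qquad\text{and so}\qquad Xw_A=\langle\Lambda_A,X\rangle .
\end{equation}

\emph{Step 3: finitely many invariant functionals.} As $\Lambda_A$ is parallel, $\nabla\nabla A=0$, so $A$ commutes with the curvature. Let $\mathcal R_x\subset\mathcal I_x$ be the span of the vectors $R(X,Y)Z$ at $x$. By Lemma~\ref{lem:comm}, $\A_{\C}$ acts on $\mathcal R_x$ by commuting operators. Let $\mathcal C\subset\A_{\C}^*$ be the set of their joint eigenvalues, for all $x\in\tM$.

This set is finite. Indeed, let $A$ be a solution and let $\rho$ be a root of its polynomial $P$ at a regular point. The skew operator $R(X,Y)$ preserves the plane $E_\rho$ and kills $\xi=2\Pi\Lambda_A\ne0$, so it vanishes on $E_\rho$. Hence $\chi_{\cc}(A)R(X,Y)=0$ at regular points, and so everywhere. Thus each $c\in\mathcal C$ maps $A$ to a root of $\chi_{\cc}$, and it remains to let $A$ run through a basis. The deck group permutes $\mathcal C$. After replacing $M$ by a finite covering, it fixes every $c\in\mathcal C$.

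\emph{Step 4: construction of $\beta$.} If $A\in\A_{\C}$ and $\Lambda_A=0$, then $A|_{\mathcal I}$ is parallel and $w_A$ is a constant. Suppose that moreover $c(A)=0$ for all $c\in\mathcal C$. Then the kernel of $A^n|_{\mathcal I}$ is a parallel subbundle containing every $\mathcal R_x$. Its orthogonal complement is parallel and flat, hence contained in $\mathcal P$. So the kernel is all of $\mathcal I$, and $w_A=0$.

It follows that there is a linear combination $\tau$ of elements of $\mathcal C$ with $w_A=\tau(A)$ whenever $\Lambda_A=0$. The formula
$$
\beta(\Lambda_A)=w_A-\tau(A)
$$
therefore defines a linear form on the non-zero parallel subbundle spanned by the $\Lambda_A$. It is invariant under the deck group. By \eqref{eq:w}, any extension of it to $TM$ satisfies \eqref{eq:key} on this subbundle. This contradiction shows that $g$ is flat. \qed

\section{Properties of the eigenvalues on a closed manifold}\label{sec:interval}

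In this section $M$ is closed and $A$ is a non-parallel solution on $M$. Nothing is assumed about symmetries or the degree of mobility.

\subsection{The non-constant eigenvalues are real}

The first statement below is the K\"ahler analogue of \cite[Theorem 1.11]{BM}. In the presence of a c-projective vector field it appears in \cite[\S5.4]{BMR}.

\begin{lem}\label{lem:real}
All roots of $P$ are real. If $t$ is a real multiple eigenvalue at $x$, then $d\chi(t)=0$ at $x$.
\end{lem}

\begin{proof}
Among the roots of $P$ at all points choose $\lambda$ with the largest imaginary part, and suppose that this is positive. Let $k$ be the largest multiplicity of $\lambda$ as a root of $P$, and let $Z$ be the closed set where it is attained. Near $x\in Z$, let $f=f_1+if_2$ be the sum of the $k$ roots of $P$ close to $\lambda$, and let $\Pi$ be the spectral projector for a small disc around $\lambda$. Then $f_2$ has a local maximum at $x$, and $\gr f=2\Pi\Lambda$.

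The real endomorphism $I=i(\Pi-\bar\Pi)$ satisfies $df\circ I=i\,df$. Therefore
$$
\bigl(X^2+(IX)^2+I[X,IX]\bigr)f_2=0
$$
for every vector field $X$. Summing over a local frame gives an elliptic equation without term of order zero. By Hopf's maximum principle $f_2$ is constant near $x$, so $df=0$ and $\Pi\Lambda=0$ there. By \eqref{eq:grad}, all power sums of the $k$ roots are then locally constant. Hence $Z$ is open, so $Z=M$, which contradicts \eqref{eq:open}.

For the second statement, let $r$ be a coordinate distance from $x$. The $k\ge2$ eigenvalues close to $t$ are real. The sum of the squares $(\lambda_j-t)^2$ over them is smooth, non-negative and zero at $x$, so it is $O(r^2)$. Thus $\chi(t)=O(r^k)$.
\end{proof}

Let $\rho_1\le\dots\le\rho_\ell$ be the roots of $P$. They are continuous and non-constant. We denote by $\Sigma$ the union of the intervals $\rho_j(M)$, and put $K(t)=J\gr P(t)$. By \eqref{eq:grad}, $\omega(K(s),K(t))=0$, so these Killing fields commute. Our goal is the following.

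\begin{prop}\label{prop:interval}
The set $\Sigma$ is an interval.
\end{prop}

\subsection{The boundary points of $\Sigma$}

\begin{lem}\label{lem:end}
Let $a\in\partial\Sigma$ and let $Z$ be a component of $\{P(a)=0\}$. Along $Z$, let $E$ be the generalised $a$-eigenspace of $A$ and $\Pi$ the spectral projector onto it.
\begin{enumerate}
\item The number $a$ is a simple root of $P$ on $Z$, and $P(t)/(t-a)$ has no root common to all points of $Z$.
\item The metric is definite on $E$, and $Z$ is a closed totally geodesic complex submanifold with $TZ=E^\perp$. The restriction of $A$ to $TZ$ is a solution on $Z$.
\item Along $Z$ we have $K(a)=0$ and $\nabla K(a)=\kappa_aJ\Pi$ with a constant $\kappa_a\neq0$. In particular, the flow of $K(a)$ has least period $2\pi/|\kappa_a|$.
\end{enumerate}
\end{lem}

\begin{proof}
Changing the sign of $A$ if necessary, we assume that $a$ is the left end of a component of $\Sigma$. Let $k$ be the multiplicity of $a$ as a root of $P$ at $x\in Z$, and let $r$ be a coordinate distance from $x$. The $k$ nearby roots are at least $a$ and have a smooth sum. So each of them is $a+O(r^2)$, and $P(a)=O(r^{2k})$. Hence $K(a)$ vanishes at $x$. Its $1$-jet does not, by \eqref{eq:open}, so $k=1$.

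Since $P(a)$ is constant on each component of the zero set of $K(a)$, the set $Z$ is such a component. So it is a totally geodesic complex submanifold, of complex codimension $m\ge1$, say. Near $Z$, the root $\rho$ of $P$ close to $a$ is smooth and has a Morse--Bott minimum along $Z$. For small $s>0$ the level set $Z_s=\{\rho=a+s\}$ near $Z$ is a closed connected hypersurface, on which $\rho$ is a simple eigenvalue with $\xi\neq0$.

Put $X=\xi/g(\xi,\xi)$. By \eqref{eq:grad}, the flow of $-X$ decreases $\rho$ at unit speed and keeps the other eigenvalues fixed. A common root of $P(t)/(t-a)$ on $Z$ would thus be a root of $P$ on a neighbourhood of $Z$. By \eqref{eq:open}, this proves (1).

The flux of $X$ through $Z_s$ is the derivative of the enclosed volume, so it is comparable to $s^{m-1}$. By Lemma~\ref{lem:simple}, the flux of $X/\chi'(\rho)=\xi/F$ does not depend on $s$. Since $|\chi'(\rho)|$ is comparable to $s^{\dim_{\C}E-1}$ on $Z_s$, we conclude that $m=\dim_{\C}E$.

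Extend $\Pi$ near $Z$ as the spectral projector of the eigenvalues close to $a$. Then $\xi=2\Pi\Lambda$, and $\xi$ vanishes on $Z$. So along $Z$ the selfadjoint operator $H=\nabla\xi$ takes values in $E$. As its complex rank is $m$, its image is $E$ and $TZ=\ker H=E^\perp$. Moreover $\Lambda$ is tangent to $Z$, so \eqref{eq:main} restricts to $Z$.

The form $g(H\cdot,\cdot)$ is positive definite on $E$. By Lemma~\ref{lem:simple}, the function $P'(\rho)g(\xi,\xi)=F/\chi_{\cc}(\rho)$ is constant on each $Z_s$. Divide it by $s$ and approach $x\in Z$ in a direction $Y\in E\setminus\{0\}$. We find that $P'(a)\,g(HY,HY)/g(HY,Y)$ depends neither on $Y$ nor on $x$. So $P'(a)H^2$ is a constant multiple of $H$, and $P'(a)H$ is a non-zero constant multiple of the identity on $E$. In particular $g$ is definite on $E$. Since $\nabla K(a)=-P'(a)JH$ along $Z$, statements (2) and (3) follow.
\end{proof}

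\begin{lem}\label{lem:polygon}
Let $\ell=2$. Regard $P$ as a map from $M$ to the affine plane of monic quadratic polynomials, and let $\Delta_s$ be the line of polynomials vanishing at $s$. Then $P$ is a moment map for an action of a $2$-torus, and its image $\Delta$ is a two-dimensional convex polygon. Each edge lies on a line $\Delta_s$, where $s\in\Sigma$ is interior to neither $\rho_1(M)$ nor $\rho_2(M)$. For each $s\in\partial\Sigma$ the line $\Delta_s$ contains an edge.
\end{lem}

\begin{proof}
Evaluation at $\min\Sigma$ and $\max\Sigma$ gives affine coordinates on the plane, and the corresponding Killing fields are periodic. So $P$ is a moment map, and $\Delta$ is a convex polytope by the Atiyah--Guillemin--Sternberg theorem \cite{At,GS}. For $s\in\partial\Sigma$, the function $P(s)$ does not change sign and is not identically zero. By Lemma~\ref{lem:end}(1), $\Delta\cap\Delta_s$ is not a single point. So $\Delta$ is two-dimensional and has an edge on $\Delta_s$.

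The preimage of any edge is the minimum set of a Killing potential, hence a union of submanifolds. By Sard's theorem it contains a point $x$ at which $\rho_1\neq\rho_2$ and the image of $dP$ is the direction of the edge. At $x$ the gradients of $\rho_1$ and $\rho_2$ are dependent and lie in different generalised eigenspaces. So $d\rho_j=0$ for one $j$, and $dP(s)=0$ at $x$ for $s=\rho_j(x)$. Thus the edge lies on $\Delta_s$. No polynomial in the interior of $\Delta$ vanishes at $s$, so the number of roots below $s$ is constant on this interior. Hence $s$ is interior to neither range.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:interval}}

Take a counterexample with the least $\ell$. There is $t_0\notin\Sigma$ with roots of $P$ on both sides. If two roots lie below $t_0$, then by Lemma~\ref{lem:end} the submanifold $Z$ for $a=\min\Sigma$ is a counterexample with $\ell-1$ roots. The same applies above $t_0$. So $\ell=2$, $\rho_1(M)=[a,b]$ and $\rho_2(M)=[c,d]$ with $a<b<c<d$.

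By Lemma~\ref{lem:polygon}, $\Delta$ is a quadrilateral with edges on $\Delta_a,\Delta_b,\Delta_c,\Delta_d$. The first two edges are disjoint. So the vertices are the polynomials $(t-s)(t-s')$ with $s\in\{a,b\}$ and $s'\in\{c,d\}$.

The fields $K(t)$ depend affinely on $t$ and span a plane. Consider the lattice in this plane consisting of the fields whose time-$2\pi$ flow is the identity. At a point over a vertex, $K(s)$ and $K(s')$ vanish. Their derivatives there are $\kappa_sJ\Pi$ and $\kappa_{s'}J\Pi'$, with non-zero projectors satisfying $\Pi\Pi'=0$. Hence $K(s)/|\kappa_s|$ and $K(s')/|\kappa_{s'}|$ form a basis of the lattice. Comparing covolumes, we see that $(s'-s)/|\kappa_s\kappa_{s'}|$ is the same at all four vertices. This gives $(c-a)(d-b)=(d-a)(c-b)$, that is, $(b-a)(d-c)=0$, a contradiction. \qed

\section{Proof of Theorem~\ref{thm:main} and of its corollaries}\label{sec:proof}

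\subsection{Conventions and degree of mobility}\label{ssec:conv}

The index of the affine group is the number of different connections $\phi^*\nabla$, where $\phi$ is c-projective. Transformations and vector fields lift to the universal cover, so we may assume $M'=\tM$. From now on $\A$ is the space of solutions on $\tM$. We argue by contradiction and assume one of the following:
\begin{itemize}
\item[(V)] there is a non-affine c-projective vector field on $\tM$;
\item[(G)] the index of $\Aff(\tM)$ in $\CProj(\tM)$ is at least three.
\end{itemize}
In both cases there is a non-parallel solution $A$. The holomorphic sectional curvature is not constant, so (F3) and Proposition~\ref{prop:ext} show that $\Id$ and $A$ span $\A$. Proposition~\ref{prop:ext} with $B=0$ also shows that $\nabla\Lambda\not\equiv0$. By Lemmas~\ref{lem:null} and~\ref{lem:S},
\begin{equation}\label{eq:nonzero}
F\neq0\text{ for some simple eigenvalue at some point, and hence }S\not\equiv0 .
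\end{equation}

If $T_\phi A=\alpha A+\beta$ and $T_\phi\Id=\gamma A+\delta$, then $\phi^*A=\tau_\phi(A)$ for the M\"obius map $\tau_\phi(t)=(\alpha t+\beta)/(\gamma t+\delta)$. So $\tau_\phi$ takes the spectrum at $x$ to the spectrum at $\phi(x)$. The map $\phi\mapsto\tau_\phi$ is a homomorphism whose kernel consists of affine transformations.

Similarly, if $T_vA=\alpha A+\beta$ and $T_v\Id=\gamma A+\delta$, then $\mathcal L_vA=q_v(A)$ with $q_v(t)=\alpha t+\beta-t(\gamma t+\delta)$. This polynomial has degree two if $v$ is not affine. For $u$ as in \eqref{eq:grad},
\begin{equation}\label{eq:v}
v\Bigl(\sum_ju(\lambda_j)\Bigr)=\sum_ju'(\lambda_j)\,q_v(\lambda_j).
\end{equation}

A deck transformation $\psi$ is an isometry, so $T_\psi\Id=\Id$ and $\tau_\psi(t)=\alpha t+\beta$. We call the group $\Gamma$ of these affine maps of $\R$ the \emph{monodromy group}.

\subsection{The monodromy group is finite}

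Suppose that $\Gamma$ is infinite. In each of the cases (V) and (G) we first show that $\Gamma$ contains no non-trivial translation. It is then abelian and has a fixed point. After adding a constant to $A$, it consists of maps $t\mapsto\alpha t$, and $|\alpha|\neq1$ for one of them. We then show that $A$ is nilpotent at all zeros of $\Lambda$. This contradicts Lemma~\ref{lem:twisted} for $f=\tr A$.

\smallskip
\emph{Case} (V). Suppose that $\Gamma$ contains a non-trivial translation. The space of all polynomials $q_v$ is invariant under it and contains a quadratic. So it contains all polynomials of degree at most two. Hence the Lie algebra of the maps $T_v$ projects onto $\mathfrak{pgl}(\A)$, and therefore contains $\mathfrak{sl}(\A)$.

Choose a point $x$ and an eigenvalue $\rho$ as in \eqref{eq:nonzero}, and put $t_0=\rho(x)$. Choose a complex linear combination $v$ of c-projective fields with $T_v(t_0-A)=t_0-A$. Then $q_v(t_0)=0$, so $v(\rho)=0$ at $x$. By Lemma~\ref{lem:simple}, $v(F)=0$ at $x$. But Lemma~\ref{lem:S} and the homogeneity of $S$ give $v(F)=(n+1)F\neq0$ at $x$. So there are no translations.

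Now let $v$ be non-affine. By \eqref{eq:grad} and \eqref{eq:v}, every eigenvalue of $A$ at a zero of $\Lambda$ is a root of $q_v$. These eigenvalues thus form a finite $\Gamma$-invariant set, which can contain only $0$.

\smallskip
\emph{Case} (G). There are at least three lines $\R\,T_\phi\Id$ in $\A$. Those different from $\R\,\Id$ have the form $\R(A-t_0)$, and the numbers $t_0$ form a $\Gamma$-invariant set with at least two elements. Since $\Gamma$ is infinite, so is this set.

Each function $S(T_\phi\Id)=h\circ\phi$ is bounded, because $h$ comes from $M$. As there are infinitely many lines, interpolation shows that all coefficients of $S(t-A)=\sum_js_jt^j$ are bounded on $\tM$. For a deck transformation with $\tau_\psi(t)=\alpha t+\beta$ we have
$$
S(t-A)\circ\psi=S(t-\beta-\alpha A).
$$
If $\alpha=1$ and $\beta\neq0$, iteration shows that at each point the polynomial $S(t-A)$ is bounded on $\beta\Z$, hence independent of $t$. Then $h=s_{n+1}=0$, so $S$ vanishes on infinitely many lines, contrary to \eqref{eq:nonzero}. So there are no translations.

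After the normalisation of $A$ we have $s_j\circ\psi=\alpha^{n+1-j}s_j$. Boundedness gives $S(t-A)=h\,t^{n+1}$, with $h\not\equiv0$. For each c-projective $\phi$, the function $h\circ\phi=S(T_\phi\Id)$ is therefore a constant multiple of $h$, and so equals $\pm h$. Thus \eqref{eq:equiv} holds for $S^*$, and the same argument gives $S^*(t-A)=h^*t^{n+1}$. By Lemma~\ref{lem:const}, $h$ is a non-zero constant. By \eqref{eq:SF}, an eigenvalue $t$ at a zero of $\Lambda$ satisfies $h\,t^{n+1}=0$, so $t=0$.

\subsection{The case of finite monodromy}\label{ssec:finite}

After replacing $M$ by a finite covering, $A$ is defined on $M$. By Proposition~\ref{prop:interval} we may normalise it so that $\Sigma=[0,1]$. Each $\tau_\phi$ permutes the roots of $\chi_{\cc}$, with multiplicities, and preserves $\Sigma$. In case (G) there are at least three maps $\tau_\phi$, so a non-trivial one fixes both $0$ and $1$. The next proposition therefore completes the proof of Theorem~\ref{thm:main}.

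\begin{prop}\label{prop:hyp}
Let $\A$ be spanned by $\Id$ and a non-parallel solution $A$ which is defined on the closed manifold $M$ and has $\Sigma=[0,1]$. Suppose that {\rm(V)} holds, or that a non-trivial map $\tau_\phi$ fixes $0$ and $1$. Then $M$ is isometric to $(\C P^n,c\,g_{FS})$.
\end{prop}

\begin{proof}
\emph{Step 1: $S$ is a monomial.} Write $S\bigl(sA+t(1-A)\bigr)=\sum_jS_j\,s^jt^{n+1-j}$. The $S_j$ are smooth functions on $M$. They do not all vanish, since $F\ne0$ for the real roots of $P$ at regular points.

If $\tau_\phi$ is non-trivial and fixes $0$ and $1$, then $T_\phi A=aA$ and $T_\phi(1-A)=b(1-A)$ with $a\ne b$ and $a/b>0$. Replacing $\phi$ by $\phi^2$, we have $a,b>0$. The only periodic points of $\tau_\phi$ are $0$ and $1$, so $\chi_{\cc}$ has no other roots. On $\tM$ we have $S_j\circ\phi=a^jb^{n+1-j}S_j$. Since $S_j$ is bounded, it vanishes unless $a^jb^{n+1-j}=1$.

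If $v$ is non-affine, \eqref{eq:v} at regular points shows that the roots of $\chi_{\cc}$ are roots of $q_v$. At a point where $\rho_1=0$, the sum of the eigenvalues close to $0$ has a minimum, so $q_v(0)=0$ by \eqref{eq:v}. Likewise $q_v(1)=0$. Hence $T_vA=aA$ and $T_v(1-A)=b(1-A)$ with $a\neq b$, and again $\chi_{\cc}$ has no roots other than $0$ and $1$. Now $v(S_j)=(aj+b(n+1-j))S_j$. At a maximum of $|S_j|$ we see that $S_j$ vanishes unless $aj+b(n+1-j)=0$.

In both cases exactly one $S_j$ survives. It equals $h$ and is invariant under $\phi$, respectively $v$. The same reasoning then applies to $S^*$, with the same $j$. Since $t-A=(t-1)A+t(1-A)$, Lemma~\ref{lem:const} gives
\begin{equation}\label{eq:mono}
S(t-A)=h\,(t-1)^jt^{n+1-j}\qquad\text{with a constant }h\neq0 .
\end{equation}

\emph{Step 2: there is only one non-constant eigenvalue.} Suppose $\ell\ge2$. The number $t_0=\min\rho_2$ is positive by Lemma~\ref{lem:end}(1), and $t_0<1$. Where this minimum is attained, $t_0$ is either a multiple eigenvalue or a simple one with zero differential. In both cases $d\chi(t_0)=0$, see Lemma~\ref{lem:real}. This contradicts \eqref{eq:SF} and \eqref{eq:mono}.

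\emph{Step 3: the extended system holds.} This step follows \cite[\S5.7]{BMR}. We have $\chi(t)=(t-\rho)t^{m_0}(t-1)^{m_1}$ with $m_0+m_1=n-1$, and $\xi=2\Lambda$. By Lemma~\ref{lem:end}, the set $U=\{0<\rho<1\}$ is connected and dense. On it, Lemma~\ref{lem:S} and \eqref{eq:mono} give $g(\xi,\xi)=\kappa\rho^{e_0}(1-\rho)^{e_1}$ with a constant $\kappa\neq0$ and integers satisfying $e_0+e_1=2$. Since $\xi$ vanishes at the extrema of $\rho$, both exponents are positive. So $g(\xi,\xi)=\kappa\rho(1-\rho)$.

Let $E_0,E_1$ be the generalised eigenspaces for $0$ and $1$ on $U$. By Lemma~\ref{lem:end}(2), each of them is definite at some point of $U$, hence at all points. So $A=0$ on $E_0$ and $A=\Id$ on $E_1$. The hermitian operator $\nabla\xi$ equals $\frac\kappa2(1-2\rho)$ on $E_\rho$, because $2\nabla_\xi\xi=\gr g(\xi,\xi)$. It therefore preserves $E_\rho^\perp$. By \eqref{eq:perp} it equals $\frac\kappa2(1-\rho)$ on $E_0$ and $-\frac\kappa2\rho$ on $E_1$. Thus $\nabla\Lambda=\frac\kappa4(1-\rho-A)$ on $U$, and so on $M$. This is \eqref{eq:ext} with $B=-\kappa/4$ and $\mu=\frac\kappa4(1-\rho)$. The claim follows from (F4).
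\end{proof}

\subsection{Proof of the corollaries}\label{ssec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
A c-projective structure is a parabolic geometry \cite{CEMN}. Its local infinitesimal automorphisms therefore correspond to the parallel sections of a natural linear connection \cite{Cap}, which is analytic if $g$ is. On a simply connected manifold, local parallel sections of an analytic connection extend globally. So a non-affine germ extends to $\tM$, and Theorem~\ref{thm:main} applies. The converse was explained after Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
By Theorem~\ref{thm:main} we may assume that the holomorphic sectional curvature is constant. Then $\tM$ has degree of mobility $(n+1)^2$, so every solution satisfies \eqref{eq:ext}. By (F4), all solutions on $M$ are parallel, and the index is one.
\end{proof}

\section{Sharpness of the bound: proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

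\subsection{Realisation of index two}

Let $(p,q)\ne(1,1)$. Since we may change the sign of the metric, we assume $p\geq2$. It suffices to construct a closed manifold of this signature with a non-parallel solution $A$ and a holomorphic isometry $\phi$ such that $\phi^*A=-A$. Indeed, for small $\varepsilon\neq0$ we then have $\phi^*g_{1+\varepsilon A}=g_{1-\varepsilon A}$. The ratio of the volume forms of these two metrics is not constant, because $\tr A$ is not. So $\phi$ is c-projective and not affine for $g_{1+\varepsilon A}$, and the index is two by Corollary~\ref{cor:closed}. We use projective bundles, as in \cite{ACGT}.

\emph{The fibre.} Choose $\ell\in\{1,2\}$ with $\ell\equiv p+q\pmod2$. Let $(b_0,\dots,b_\ell)$ be $(-1,1)$ or $(-1,0,1)$. On $\C P^\ell$ put $y_j=|z_j|^2/|z|^2$ and normalise $g_{FS}$ by $\omega_{FS}=\sum dy_j\wedge d\arg z_j$. Compressing $\diag(b_0,\dots,b_\ell)$ to $z^\perp\cong T_{[z]}\C P^\ell$ gives a standard torus-invariant solution $A_0$, with characteristic polynomial
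$$
\chi_0(t)=\sum_jy_jp_j(t)=\sum_i(-1)^i\mu_it^{\ell-i},\qquad p_j(t)=\prod_{k\neq j}(t-b_k).
$$
Reversing the order of the coordinates is an isometry which takes $A_0$ to $-A_0$.

\emph{The base.} Let $(N,g_{\cc},A_{\cc})$ be a product of copies of $(\C/\Z[i])^2$, each with one of the structures
$$
g_{\cc}=\pm\bigl(|dw_1|^2+(-1)^\ell|dw_2|^2\bigr),\ \ A_{\cc}=\diag(2,-2);\qquad
g_{\cc}=\operatorname{Re}\bigl(i^\ell dw_1\,d\bar w_2\bigr),\ \ A_{\cc}=\diag(i,-i).
$$
The endomorphism $A_{\cc}$ is hermitian and parallel. The roots of $\chi_0$ lie in $[-1,1]$, so on these factors the form $g_{\cc}(\chi_0(A_{\cc})\cdot,\cdot)$ has complex signature $(2,0)$, $(0,2)$ or $(1,1)$. Choose the factors so that the total is $(p-\ell,q)$. The involution $\iota$ which exchanges $w_1$ and $w_2$ in each factor satisfies $\iota^*g_{\cc}=(-1)^\ell g_{\cc}$ and $\iota^*A_{\cc}=-A_{\cc}$.

\emph{The bundle.} The forms $\omega_j=\omega_{\cc}(p_j(A_{\cc})\cdot,\cdot)$ have rational periods, and $\iota^*\omega_j=\omega_{\ell-j}$. After scaling $g_{\cc}$, there are hermitian line bundles $L_j$ over $N$ with real connection forms $\vartheta_j$ such that $d\vartheta_j=\omega_j$. Replace $L_j$ by $L_j\otimes\iota^*L_{\ell-j}$ and $g_{\cc}$ by $2g_{\cc}$. Then $\iota^*L_j\cong L_{\ell-j}$ as bundles with connection.

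Let $M=P(L_0\oplus\dots\oplus L_\ell)$. The connections split $TM$ into a vertical and a horizontal part. With respect to this splitting put
$$
J=J_{FS}\oplus J_N,\qquad g=g_{FS}\oplus g_{\cc}(\chi_0(A_{\cc})\cdot,\cdot),\qquad A=A_0\oplus A_{\cc}.
$$
The $y_j$ are affine functions of $\mu_1,\dots,\mu_\ell$. Where all $y_j$ are positive, put $\theta_i=\sum_j(\partial y_j/\partial\mu_i)\vartheta_j$. Then
$$
\omega=\sum_id\mu_i\wedge\theta_i+\omega_{\cc}(\chi_0(A_{\cc})\cdot,\cdot),\qquad d\theta_i=(-1)^i\omega_{\cc}(A_{\cc}^{\ell-i}\cdot,\cdot).
$$
So on this dense set $(g,\omega,A)$ is locally given by the construction in \cite[\S1.3]{BMR}, with real non-constant eigenvalues. The first half of \cite[Theorem 1.5]{BMR} states that this construction yields a K\"ahler structure and a solution of \eqref{eq:main}. By continuity, the same is true on all of $M$.

The involution $\iota$ lifts to a biholomorphism $\phi$ of $M$ which reverses the order of the homogeneous coordinates. Since $\phi^*\chi_0(t)=(-1)^\ell\chi_0(-t)$, we get $\phi^*g=g$ and $\phi^*A=-A$, as required.

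\subsection{Complex signature $(1,1)$}

Suppose that $M$ is closed of complex signature $(1,1)$ and that $\phi\in\CProj(M)$ is not affine. Then there is a non-parallel solution $A$ on $M$. By (F3) and (F4), $\Id$ and $A$ span the solutions on $\tM$. By Propositions~\ref{prop:interval} and~\ref{prop:hyp}, $\Sigma$ is an interval $[a,b]$ whose ends are exchanged by $\tau_\phi$.

Suppose $\ell=2$. At most three points of $\Sigma$ are interior to neither $\rho_1(M)$ nor $\rho_2(M)$. So the polygon of Lemma~\ref{lem:polygon} is a triangle. By Delzant's theorem \cite{De}, a closed symplectic toric manifold is determined by its moment polytope, so $(M,\omega)$ is a standard symplectic $\C P^2$. In signature $(1,1)$, the orientation given by $J$ is opposite to the one given by $\omega^2$. For that orientation the intersection form is negative definite. But $c_1(J)^2$, being twice the Euler characteristic plus three times the signature, equals $3$. This is impossible.

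Hence $\ell=1$ and $\chi(t)=(t-\rho)(t-c)$, where the real constant $c$ is fixed by $\tau_\phi$. In particular $c\ne a,b$.

Suppose $c\in(a,b)$. The Killing potential $\rho$ has finitely many critical values. Its critical set has codimension at least two and does not separate $M$, so $\{\rho=c\}$ contains a non-critical point. Therefore the flux of $X=\xi/g(\xi,\xi)$ through $\{\rho=c+s\}$, which is the derivative of the volume of $\{\rho\le c+s\}$, stays away from zero as $s\to+0$. But by Lemma~\ref{lem:simple} the flux of $X/s$ is constant for small $s>0$, a contradiction.

Finally, suppose $c\notin[a,b]$. Then $TM=E_\rho\oplus E_c$, and $\phi$ preserves these two definite subbundles. Since $\phi^*g=g_{\gamma A+\delta}$, the denominator $\gamma t+\delta$ of $\tau_\phi$ is positive on $[a,b]\cup\{c\}$, and hence on its convex hull. So $\tau_\phi$ is continuous and decreasing on this hull. Yet it has two fixed points there, namely $c$ and a point of $(a,b)$. This contradiction proves Theorem~\ref{thm:sharp}. \qed

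\end{document}
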